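# An objective Rota formula without finiteness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier proved a numerical Rota formula for Möbius bicomodule configurations and left open its lift to an equivalence of ∞-groupoids. We construct such an equivalence, refined by chain length, with no finiteness hypotheses. We identify the common value of the two sides as the Möbius function of a third decomposition space, the *core*. The only obstruction is an explicit defect, which vanishes exactly when the configuration is idempotent. Idempotence is automatic under Carlier's hypotheses. For Rezk complete configurations it is also necessary for the formula to hold hereditarily. Finally, for split configurations we lift the formula to a homotopy equivalence of pointed spaces.

## 1. Introduction

### 1.1 Previous results

Rota [Ro] compared the Möbius functions of two posets related by a Galois connection. For posets much more is known:

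- both sides can be computed on the closed elements (Rota, Crapo [Cr]);
- there are homological and homotopical versions (Baclawski [Ba], Walker [Wa], Kozlov [Ko], Patel–Skraba [PS]);
- there is a bimodule proof (Aguiar–Ferrer Santos [AF]).

Leinster [Le] proved a version for finite categories with Möbius inversion.

The most general version I know for incidence algebras is Carlier's [Ca, Theorem 4.5.2]. For a Möbius bicomodule configuration between decomposition spaces $X$ and $Y$, it states
$$|\mu^X|\star_l|\delta^R|=|\delta^L|\star_r|\mu^Y|. \tag{1}$$
This is an equality of rational numbers, and it requires local finiteness and locally finite length. Möbius inversion itself holds *objectively*, as an equivalence of ∞-groupoids with no finiteness assumption [GKT2]. Carlier writes that for (1) "the even-odd splitting at the objective level could not be found".

Later work treats coherent bimodules (Gödicke [Gö]), the structure of bicomodule configurations (Kock–Mikhail [KM]), and an objective form of a different identity, Crapo's complementation formula [GKT4]. To my knowledge none of it gives an objective Rota formula. This account of the literature is from memory.

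### 1.2 Setting

*Space* means ∞-groupoid, *subspace* means a union of components, and $+$ is disjoint union.

A decomposition space $X$ is *complete* if $s_0:X_0\to X_1$ is a monomorphism. Edges in its image are *degenerate*. Then $\Phi^X_n$ denotes the space of $n$-simplices with all principal edges nondegenerate, regarded over $X_1$ by the long edge. A complete decomposition space is:

- *split* if every 2-simplex with degenerate long edge has both principal edges degenerate [GKT2];
- *Rezk complete* if every invertible edge is degenerate (compare [HK]). An edge is invertible if it is the first edge of some 2-simplex with degenerate long edge, and also the second edge of some such simplex.

Möbius implies split (§6), and split implies Rezk complete. Every ∞-category, viewed as a complete Segal space, is Rezk complete.

Let $B$ be a bicomodule configuration between $X$ and $Y$, and put $H=B_{0,0}$. Points of $B_{0,1}$ are factorisations $b=b'\cdot g$ with $g\in Y_1$. Points of $B_{1,0}$ are factorisations $b=f\cdot b'$ with $f\in X_1$.

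**Definition.** A *right basis* is a subspace $R\subseteq H$ such that every $b\in H$ has a contractible space of factorisations $b=\rho(b)\cdot g$ with $\rho(b)\in R$. A *left basis* $L$ is defined dually, by $b=f\cdot\lambda(b)$ with $\lambda(b)\in L$. A *based configuration* is a bicomodule configuration with $X,Y$ complete, together with bases $R$ and $L$. It is *idempotent* if
$$\lambda(R)\subseteq R\qquad\text{and}\qquad\rho(L)\subseteq L.$$

Carlier's complete pointings give bases (Lemma 2.2), and his $\delta^R,\delta^L$ are the spaces $R,L$ over $H$. Put
$$A_n=\Phi^X_n\star_l\delta^R,\qquad A'_n=\delta^L\star_r\Phi^Y_n .$$
These are spaces over $H$, with fibres $A_n(b)$ and $A'_n(b)$. The *objective Rota formula* is
$$A_{\rm even}+A'_{\rm odd}\;\simeq\;A_{\rm odd}+A'_{\rm even}\qquad\text{over }H. \tag{OR}$$

Carlier's proof, carried out objectively, gives (OR) only with $\Phi^X_{\rm odd}\star_l\zeta\star_r\Phi^Y_{\rm odd}$ added to both sides. Cancelling this term, for instance by the Garsia–Milne involution principle, needs finiteness. In fact (OR) is false in general (Example 9.1).

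### 1.3 New results

**Theorem A.** Every based configuration determines a complete decomposition space $Z$, its *core*, with
$$Z_0=R\cap L,\qquad Z_1\simeq\{b\in H:\rho(b)\in L,\ \lambda(b)\in R\}.$$
For every $n\ge0$ there are canonical equivalences over $H$
$$A_n\simeq\Phi^Z_n+U_n+U_{n-1}+E_n,\qquad A'_n\simeq\Phi^Z_n+U'_n+U'_{n-1}+E'_n .$$
Here $U_n,E_n\subseteq A_n$ and $U'_n,E'_n\subseteq A'_n$ are explicit subspaces, and $U_{-1}=U'_{-1}=\emptyset$. The *defects* $E_n,E'_n$ are empty for all $n$ if and only if the configuration is idempotent.

A *conservative morphism* of based configurations is a map of configurations that preserves both bases and sends nondegenerate edges to nondegenerate edges.

**Theorem B.** Let $B$ be a based configuration.

1. If $B$ is idempotent, there is a canonical equivalence (OR).
2. If $X$ and $Y$ are split, then $B$ is idempotent. In particular, (OR) holds for every Möbius bicomodule configuration.
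3. Suppose $X$ and $Y$ are Rezk complete. Then $B$ is idempotent if and only if (OR) holds for every based configuration admitting a conservative morphism to $B$.

Even numerically this strengthens (1).

**Corollary C.** The core of a Möbius bicomodule configuration is a Möbius decomposition space, and
$$(|\mu^X|\star_l|\delta^R|)(b)=(|\delta^L|\star_r|\mu^Y|)(b)=\begin{cases}|\mu^Z|(b)&b\in Z_1,\\0&b\notin Z_1.\end{cases}$$
Moreover, for every $m\geq 0$,
$$\sum_{n\le m}(-1)^{m-n}|A_n(b)|\ \ge\ \sum_{n\le m}(-1)^{m-n}|\Phi^Z_n(b)|,$$
and likewise for $A'$.

In §8 we assemble the terms of each side of (1) into pointed spaces $\mathbb A(b)$ and $\mathbb A'(b)$. They are filtered, with successive quotients $\Sigma^n(A_n(b)_+)$ and $\Sigma^n(A'_n(b)_+)$. In the same way the $\Phi^Z_n(b)$ assemble into a pointed space $\mathbb M^Z(b)$, which is a point for $b\notin Z_1$.

**Theorem D.** For a based configuration with $X$ and $Y$ split, there are equivalences
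$$\mathbb A(b)\simeq\mathbb M^Z(b)\simeq\mathbb A'(b),$$
natural in $b\in H$.

The cancellation in Theorem A is modelled on the classical matching of chains along a closure operator (compare [Cr, Ko]). In our setting there need be no functors between $X$ and $Y$, no closure operator on $X$, and no composition of edges. Sections 3 and 4 supply the replacements.

## 2. Preliminaries

We write a simplex of a simplicial space as $(v_0,\dots,v_n)$. The letters only name positions. Sublists denote faces, and $v_av_c$ denotes an edge. Braces denote the subspace of simplices of the displayed shape satisfying the stated conditions.

An equivalence restricts to an equivalence between a subspace and its preimage, and subspaces can be compared on points. The equivalences in Theorem A are all obtained by restricting globally defined maps in this way. The pointwise arguments therefore raise no coherence questions.

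A simplicial space $N$ is a *decomposition space* if, for $0\le a<c\le n$,
$$N_{[0,n]}\xrightarrow{\ \simeq\ }N_{[a,c]}\times_{N_{\{a,c\}}}N_{[0,a]\cup[c,n]}. \tag{Glue}$$
We use the following standard facts [DK, GKT1].

- It suffices to check (Glue) when $a=0$ or $c=n$.
- (Glue) holds if and only if both décalages of $N$ are Segal.
- Segal spaces satisfy (Glue).

By [FGKPW], (Glue) implies unitality: $s_k:N_n\to N_{n+1}$ is the pullback of $s_0:N_0\to N_1$ along the edge $v_kv_{k+1}$. So if $N$ is complete:

**(Deg)** The map $s_k$ identifies $N_n$ with the subspace of $N_{n+1}$ where $v_kv_{k+1}$ is degenerate. On this subspace, deleting $v_k$ and deleting $v_{k+1}$ give equivalent faces.

A *bicomodule configuration* [Ca] is an augmented bisimplicial space $B_{i,j}$, with $i,j\ge-1$ not both $-1$, such that:

- $X=B_{\bullet,-1}$ and $Y=B_{-1,\bullet}$ are decomposition spaces;
- the other rows and columns are Segal;
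- the augmentations $B_{\bullet,0}\to X$ and $B_{0,\bullet}\to Y$ are culf, that is, cartesian on inner faces and degeneracies;
- $B$ is stable. We use only that, for $i,j\ge1$, a vertical face $e_l$ and a horizontal face $d_k$ on $B_{i,j}$ form a pullback square, except possibly for the pairs $(e_0,d_j)$ and $(e_i,d_0)$.

An augmented bisimplicial space is the same as a simplicial space $M$ over $\Delta^1$, with $M_n=\sum_{i+j+1=n}B_{i,j}$. A point of $B_{i,j}$ is a simplex $(x_0,\dots,x_i,y_0,\dots,y_j)$. We call the $x$'s *black* and the $y$'s *white*. A simplex with both colours is *mixed*, and we regard it over $H$ by its long edge.

The next two lemmas are essentially known (see [Ca, KM]). We include proofs for completeness.

**Lemma 2.1.** If $B$ is a bicomodule configuration, then $M$ is a decomposition space.

*Proof.* The lower décalage is Segal if, for $n\ge3$, the faces $d_1$ and $d_n$ on $M_n$ form a pullback square. This holds for $\Delta^1$, so we may check it on each summand $B_{i,j}$.

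- If $i=-1$ or $j=-1$, it holds because $Y$ and $X$ are decomposition spaces.
- If $i=0$, it is a Segal square of $B_{0,\bullet}$.
- If $j=0$, then $i\ge2$, and it is the square of the inner face $e_1$ against the culf augmentation.
- If $i,j\ge1$, it is the stability square of $(e_1,d_j)$.

The upper décalage is dual. ∎

The converse is [Ca, Proposition 3.1.1]. If $X$ and $Y$ are complete, split or Rezk complete, then so is $M$, because a simplex with degenerate long edge has only one colour. Passing to $M^{\rm op}$ exchanges the two colours and the two bases. This is what *dually* means below.

**Lemma 2.2.** A complete right pointing in the sense of [Ca] gives a right basis. The dual statement holds for left pointings.

*Proof.* Put $C=B_{0,\bullet}$. A complete right pointing provides an augmentation $d_0:C_0\to C_{-1}$ and monomorphisms $s_{-1}:C_{n-1}\to C_n$ satisfying
$$d_0s_{-1}\simeq\mathrm{id},\qquad d_{k+1}s_{-1}\simeq s_{-1}d_k,\qquad s_{-1}s_{-1}\simeq s_0s_{-1}.$$
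Let $R$ be the image of $C_{-1}$ in $C_0=H$, and let $C_1^R=d_1^{-1}(R)$. We must show that $d_0:C_1^R\to C_0$ is an equivalence.

The monomorphism $s_{-1}$ is a section of this map, so it suffices to show that $s_{-1}$ reaches every component of $C_1^R$. Take $\sigma\in C_1^R$ with $d_1\sigma\simeq s_{-1}r$, and put $\tau=s_{-1}\sigma$. Then $d_2\tau\simeq s_0s_{-1}r$, so the first white edge of $\tau$ is degenerate. By (Deg),
$$\sigma\simeq d_0\tau\simeq d_1\tau\simeq s_{-1}d_0\sigma.\qquad∎$$

**Example 2.3.** An adjunction $F\dashv G$ of ∞-categories is a cartesian and cocartesian fibration $M\to\Delta^1$ [Lu, §5.2.2]. The space of cocartesian mixed arrows $x\to Fx$ out of $x$ is contractible, and $\mathrm{Map}(Fx,y)\simeq\mathrm{Map}(x,y)$. So these arrows form a right basis. Dually, the cartesian arrows $Gy\to y$ form a left basis.

Idempotence says that $\varepsilon F$ and $\eta G$ are invertible, which is its usual meaning. It holds whenever $F$ or $G$ is fully faithful.

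From now on $B$ is a based configuration. The convolution $A_n$ is by definition $B_{1,0}\times_{X_1\times H}(\Phi^X_n\times R)$. Since the augmentation is culf, $B_{1,0}\times_{X_1}X_n\simeq B_{n,0}$. Hence
$$A_n=\{(x_0,\dots,x_n,y):\text{every }x_{k-1}x_k\text{ is nondegenerate, and }x_ny\in R\}. \tag{2}$$
The description of $A'_n\subseteq B_{0,n}$ is dual.

## 3. Closed vertices and units

**Lemma 3.1 (insertion).** Fix a mixed shape $(\dots,x,y,\dots)$, where $x$ is the last black vertex and $y$ is the first white vertex. Deleting $q$, respectively $t$, gives equivalences
$$\{(\dots,x,q,y,\dots):xq\in R\}\xrightarrow{\simeq}\{(\dots,x,y,\dots)\}\xleftarrow{\simeq}\{(\dots,x,t,y,\dots):ty\in L\}.$$
Under these, $xq\simeq\rho(xy)$ and $ty\simeq\lambda(xy)$.

*Proof.* For the shape $(x,y)$ this is the definition of a basis. By (Glue), the general case is a base change of that one. ∎

**Lemma 3.2.** Let $(x,q,y)$ be a triangle with $xq\in R$. Then $xy\in R$ if and only if $qy$ is degenerate. Also $\rho(r)\simeq r$ for $r\in R$, and dually $\lambda(l)\simeq l$ for $l\in L$.

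*Proof.* If $qy$ is degenerate, then $xy\simeq xq$ by (Deg). If $r=xy\in R$, the degenerate triangle $s_1r$ has first edge in $R$ and long edge $r$. By uniqueness of such factorisations it is equivalent to $(x,q,y)$. So $qy$ is degenerate and $\rho(r)\simeq r$. ∎

**Definition.** In a mixed simplex, let $x$ and $t$ be black vertices and $y$ a white vertex.

- $x$ is *closed* if $\rho(xy)\in L$. Dually, $y$ is *closed* if $\lambda(xy)\in R$.
- $x$ is *regular* if $\lambda\rho(xy)\in R$.
- A pair $x<t$ is a *unit* if the extension $(x,t,q,y)$ of the face $(x,t,y)$ with $tq\in R$ also satisfies $tq\in L$ and $xq\in R$.

For an adjunction, $x$ is closed when $x\to GFx$ is invertible, and regular when $Fx$ is closed. The units are the arrows $x\to GFx$ with $x$ regular.

**Lemma 3.3.**

(a) *(Locality.)* These properties do not depend on the auxiliary vertex of the opposite colour. So each can be tested on any mixed face containing the vertices concerned.

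(b) If exactly one of two black vertices $x<x'$ is closed, then $xx'$ is nondegenerate.

(c) If $x<t$ is a unit, then $t$ is closed and $x$ is regular. Moreover, $xy\in R$ if and only if $ty\in R$, for every white $y$.

*Proof.* (a) Let $y<y'$ be white. Insert $q$ into $(x,y,y')$ with $xq\in R$. Deleting $y'$ or $y$ shows that $\rho(xy)\simeq xq\simeq\rho(xy')$. Likewise, inserting $q$ into $(x,t,y,y')$ shows that the triangle $(x,t,q)$ is the same for $y$ and $y'$. The statement for white vertices is dual.

(b) If $xx'$ is degenerate, then $xy\simeq x'y$ by (Deg).

(c) In $(x,t,q,y)$ we have $\rho(ty)\simeq tq\in L$ and $\lambda\rho(xy)\simeq\lambda(xq)\simeq tq\in R$. By Lemma 3.2, each of $xy\in R$ and $ty\in R$ is equivalent to $qy$ being degenerate. ∎

The next lemma replaces the universal property of a closure operator.

**Lemma 3.4 (insertion of units).** Fix a mixed shape and a black vertex $x$ in it. Let $v$ be the next vertex. Deleting a black vertex $t$ gives an equivalence
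$$\left\{(\dots,x,t,v,\dots):\begin{array}{l}x<t\text{ is a unit,}\\ v\text{ is white or closed}\end{array}\right\}\xrightarrow{\simeq}\left\{(\dots,x,v,\dots):\begin{array}{l}x\text{ is regular,}\\ v\text{ is white or closed}\end{array}\right\}.$$

*Proof.* By (Glue), deleting $t$ is a base change of $(x,t,v)\mapsto(x,v)$. By cancellation of pullbacks, it is also a base change of deleting $t$ from any face containing $x,t,v$. By locality, it therefore suffices to treat two shapes: $(x,y)$ with $v=y$ white, and $(x,c,y)$ with $v=c$ black.

*Case 1: $v=y$.* Put
$$S=\{(x,t,q,y):tq\in R\cap L,\ xq\in R\}.$$
By Lemma 3.1 and the definition of a unit, deleting $q$ is an equivalence from $S$ to $\{(x,t,y):x<t\text{ is a unit}\}$. By Lemma 3.1 again, deleting first $t$ and then $q$ gives equivalences
$$S\xrightarrow{\simeq}\{(x,q,y):xq\in R,\ \lambda(xq)\in R\}\xrightarrow{\simeq}\{(x,y):x\text{ is regular}\}.$$
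The two deletions commute, so the claim follows by two-out-of-three. This proves the lemma for all shapes in which $v$ is white.

*Case 2: $v=c$.* Consider the commutative diagram of deletions
$$\begin{array}{ccccc}
\{(x,t,c,y):c\text{ closed}\}&\leftarrow&\{(x,t,c,w,y):cw\in R\cap L\}&\to&\{(x,t,w,y):w\text{ closed}\}\\
\downarrow&&\downarrow&&\downarrow\\
\{(x,c,y):c\text{ closed}\}&\leftarrow&\{(x,c,w,y):cw\in R\cap L\}&\to&\{(x,w,y):w\text{ closed}\}
\end{array}$$
in which $w$ is white. The horizontal maps are equivalences by Lemma 3.1, using $R$ on the left and $L$ on the right.

Impose the condition "$x<t$ is a unit" on the top row and "$x$ is regular" on the bottom row. By locality the horizontal maps remain equivalences. The right vertical map becomes an equivalence by Case 1 and locality. Hence so does the left vertical map. ∎

## 4. The core

Write $x_k=(k,0)$ and $y_k=(k,1)$ for the vertices of the prism $\Delta^n\times\Delta^1$. Call the edges $x_ky_k$ its *rungs*. Define
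$$Z_n=\{\text{prisms with all rungs in }R\cap L\}\subseteq\mathrm{Map}(\Delta^n\times\Delta^1,M).$$
Simplicial operators preserve this condition, so $Z$ is a simplicial space with $Z_0=R\cap L$. The definition is self-dual.

Let $\alpha_n:Z_n\to B_{n,0}$ be restriction to $(x_0,\dots,x_n,y_n)$. Let $\iota:Z_1\to H$ be restriction to the diagonal $x_0y_1$.

**Proposition 4.1.**

(a) $\alpha_n$ is an equivalence onto $\{(x_0,\dots,x_n,y):\text{all }x_k\text{ are closed, and }x_ny\in R\}$.

(b) $\iota$ is an equivalence onto $\{b:\rho(b)\in L,\ \lambda(b)\in R\}$.

(c) $Z$ is a complete decomposition space. An edge of $Z$ is degenerate if and only if its black edge $x_0x_1$ is degenerate.

(d) $\alpha_n$ identifies $\Phi^Z_n$, over $H$, with the subspace of $A_n$ where all black vertices are closed.

*Proof.* (a) The prism is the union of the simplices $\tau_k=(x_0,\dots,x_k,y_k,\dots,y_n)$, and $\tau_k$ contains exactly one rung, $x_ky_k$. Attach them in the order $\tau_n,\dots,\tau_0$. For $k<n$, the simplex $\tau_k$ is attached along its face omitting $y_k$. These are pushouts along monomorphisms of simplicial sets, so they are also pushouts of simplicial spaces.

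By Lemma 3.1, at each step the space of extensions with $x_ky_k\in R$ is contractible. Thus restriction to $\tau_n$ identifies the prisms with all rungs in $R$ with $\{(x_0,\dots,x_n,y):x_ny\in R\}$. In such a prism $x_ky_k\simeq\rho(x_ky_n)$. This rung lies in $L$ exactly when $x_k$ is closed.

(b) By (a) and Lemma 3.2,
$$Z_1\simeq\{(x_0,x_1,y):x_0\text{ is closed},\ x_1y\in R\cap L\}.$$
Delete $x_1$ and apply Lemma 3.1.

(c) The maps $\alpha_n$ are natural for monotone maps that preserve the last element. So for $c=n$, the square (Glue) for $Z$ embeds in the corresponding square for $B_{\bullet,0}$. The latter is a pullback, since $B_{\bullet,0}$ is Segal.

By (a) and locality, a simplex of $B_{n,0}$ lies in $Z_n$ exactly when its restrictions to $[a,n]$ and to $[0,a]\cup\{n\}$ lie in $Z$. So the square for $Z$ is a pullback too. The case $a=0$ is dual, using restriction to $\tau_0$. Hence $Z$ is a decomposition space.

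The composite $\iota s_0$ is the inclusion $R\cap L\subseteq H$, and $\iota$ is a monomorphism. So $s_0$ is a monomorphism, and
$$z\in Z_1\text{ is degenerate}\iff\iota(z)\in R\cap L. \tag{3}$$
If $x_0x_1$ is degenerate, then $\iota(z)=x_0y_1\simeq x_1y_1\in R\cap L$, so $z$ is degenerate. The converse is clear.

(d) This follows from (a), (c) and (2). On both sides the map to $H$ is the edge $x_0y_n$. ∎

We now identify $Z_1$ with its image in $H$.

## 5. Proof of Theorem A

If a simplex $(x_0,\dots,x_n,y)$ has a black vertex that is not closed, call the last such vertex $x_k$ its *pivot*. Partition $A_n$ into four subspaces:

- $K_n$: there is no pivot;
- $E_n$: the pivot is not regular;
- $V_n$: the pivot $x_k$ is regular, $k<n$, and $x_k<x_{k+1}$ is a unit;
- $U_n$: the pivot $x_k$ is regular, and either $k=n$ or $x_k<x_{k+1}$ is not a unit.

By Proposition 4.1(d), $K_n\simeq\Phi^Z_n$ over $H$. Clearly $V_0=\emptyset$. We show that deleting the vertex after the pivot gives an equivalence $V_{n+1}\simeq U_n$ over $H$.

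Fix $0\le k\le n$. Let $S'$ be the space of simplices
$$\tau=(x_0,\dots,x_k,t,x_{k+1},\dots,x_n,y)\in B_{n+1,0}$$
with pivot $x_k$ in which $x_k<t$ is a unit. Let $S$ be the space of simplices in $B_{n,0}$ with regular pivot $x_k$. By Lemmas 3.3 and 3.4, deleting $t$ is an equivalence $S'\to S$. It is a map over $H$, since $t$ is an inner vertex.

Let $\sigma$ be the image of $\tau$. It remains to check that
$$\tau\in A_{n+1}\iff\sigma\in U_n. \tag{4}$$
By Lemma 3.3(b), the edge $x_kt$ is nondegenerate. So is $x_kx_{k+1}$ if $k<n$.

If $k=n$, then (4) follows from the equivalence $ty\in R\iff x_ny\in R$ of Lemma 3.3(c).

If $k<n$, then $\tau$ and $\sigma$ have the same last edge $x_ny$. So (4) follows once we show that
$$tx_{k+1}\text{ is degenerate}\iff x_k<x_{k+1}\text{ is a unit}.$$
If $tx_{k+1}$ is degenerate, the faces $(x_k,t,y)$ and $(x_k,x_{k+1},y)$ are equivalent by (Deg). So $x_k<x_{k+1}$ is a unit. Conversely, if $x_k<x_{k+1}$ is a unit, then $s_{k+1}\sigma$ is a point of $S'$ over $\sigma$. It is therefore equivalent to $\tau$, and $tx_{k+1}$ is degenerate.

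Summing over $k$ gives $V_{n+1}\simeq U_n$, and hence the formula for $A_n$. The formula for $A'_n$ is dual, with the same core.

Finally, Lemma 3.2 gives $E_0=\{r\in R:\lambda(r)\notin R\}$. If this is empty, every black vertex of every mixed simplex is regular, so every $E_n$ is empty. Dually, all the $E'_n$ are empty exactly when $\rho(L)\subseteq L$. ∎

## 6. Proof of Theorem B(1), B(2) and Corollary C

**Proof of B(1).** Put $U=\sum_nU_n$ and $U'=\sum_nU'_n$. The defects vanish, so Theorem A gives
$$A_{\rm even}\simeq\Phi^Z_{\rm even}+U,\qquad A_{\rm odd}\simeq\Phi^Z_{\rm odd}+U,$$
and likewise for $A'$ with $U'$. Both sides of (OR) are therefore canonically equivalent to $\sum_n\Phi^Z_n+U+U'$. ∎

**Lemma 6.1.** Suppose $Y$ is split. If $(x,x',y)\in B_{1,0}$ has $xy\in R$, then $x'y\in R$.

*Proof.* Insert $q$ with $x'q\in R$, obtaining $(x,x',q,y)$. In the face $(x,q,y)$ insert $q'$ with $xq'\in R$, obtaining $(x,q',q,y)$. By Lemma 3.2, $q'y$ is degenerate. Since $Y$ is split, $qy$ is degenerate. By Lemma 3.2 again, $x'y\in R$. ∎

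**Proof of B(2).** Apply Lemma 6.1 to the factorisation $r=f\cdot\lambda(r)$ of $r\in R$. This gives $\lambda(R)\subseteq R$. Dually, splitness of $X$ gives $\rho(L)\subseteq L$.

A Möbius bicomodule configuration has complete pointings, so it is based by Lemma 2.2. Its $X$ and $Y$ have locally finite length: for each edge, the fibre of $\Phi_n$ is empty for large $n$. This implies splitness [GKT2], by the following argument.

Let $\sigma$ be a 2-simplex with long edge $s_0v$. If one principal edge is degenerate, so is the other, by (Deg). Suppose neither is. Given $\tau\in\Phi_n(s_0v)$, use (Glue) to substitute $\sigma$ into the last principal edge of $s_n\tau$. The result lies in $\Phi_{n+2}(s_0v)$. Starting from $\tau=\sigma$ and iterating contradicts finite length. ∎

**Proof of Corollary C.** Here *finite* means having finitely many components, each with finitely many nontrivial homotopy groups, all finite. Carlier's hypotheses imply that $H$ is locally finite and that the long-edge maps $B_{1,0}\to H$ and $\sum_n\Phi^X_n\to X_1$ have finite fibres.

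Now $\sum_nA_n$ is a subspace of $B_{1,0}\times_{X_1}\sum_n\Phi^X_n$, so it has finite fibres over $H$. The same holds for its subspace $\sum_n\Phi^Z_n$, and dually for $\sum_nA'_n$. By (Deg),
$$Z_2\simeq\Phi^Z_2+\Phi^Z_1+\Phi^Z_1+\Phi^Z_0\quad\text{over }Z_1.$$
So $Z$ is locally finite and of locally finite length, that is, Möbius.

The defects vanish by B(2). Taking homotopy cardinality in Theorem A and telescoping gives
$$\sum_{n\le m}(-1)^{m-n}\big(|A_n(b)|-|\Phi^Z_n(b)|\big)=|U_m(b)|\ge0 .$$
The right side is zero for large $m$. The same holds for $A'$. Cardinality respects composition of finite spans [HLA], so $\sum_n(-1)^n|A_n|$ and $\sum_n(-1)^n|A'_n|$ are the two sides of (1). ∎

## 7. Intervals and the proof of Theorem B(3)

We use the factorisation intervals of Lawvere and [GKT3]. Let $N$ be a Rezk complete decomposition space and $b\in N_1$. Define $I^N(b)_n$ to be the fibre over $b$ of the long-edge map $N_{n+2}\to N_1$. We write its points as $(\bot,v_0,\dots,v_n,\top)$, with simplicial operators acting on the $v$'s.

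This is a Segal space, being a fibre of the double décalage over the constant simplicial space $N_1$. Forgetting $\bot$ and $\top$ gives a map $I^N(b)\to N$. By (Deg), $I^N(b)$ is complete, and an edge is degenerate exactly when its image in $N$ is. Invertible edges have invertible images, so they are degenerate.

Thus $I^N(b)$ is a complete Segal space in Rezk's sense, and we treat it as an ∞-category. By (Deg), $\hat0=s_0b$ is initial and $\hat1=s_1b$ is terminal.

**Lemma 7.1.** Suppose $X$ and $Y$ are Rezk complete, and let $b\in H$. Let $P(b)$ and $Q(b)$ be the black and white parts of $I^M(b)$. Then $I^M(b)\to\Delta^1$ is an adjunction $F:P(b)\rightleftarrows Q(b):G$. Its cocartesian mixed arrows are those lying over $R$, and its cartesian mixed arrows are those lying over $L$.

*Proof.* Apply Lemma 3.1 to the shape $(\bot,p,\top)$. It shows that the space of arrows out of a black object $p$ that lie over $R$ is contractible. Call this arrow $p\to Fp$.

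Now apply Lemma 3.1 to the shape $(\bot,p,q,\top)$ and take fibres over $(p,q)$. This shows that composition $\mathrm{Map}(Fp,q)\to\mathrm{Map}(p,q)$ is an equivalence. So $p\to Fp$ is cocartesian. Cocartesian lifts are unique up to equivalence, so all of them lie over $R$. The rest is dual. ∎

**Proof of B(3).** Suppose $B$ is idempotent and $\tilde B\to B$ is a conservative morphism. Given $xy\in\tilde R$, use Lemma 3.1 twice to form $(x,t,q,y)$ with $ty\in\tilde L$ and $tq\in\tilde R$. By idempotence, the image of $ty$ in $B$ lies in $R$. By Lemma 3.2, the image of $qy$ is degenerate. So $qy$ is degenerate, and $ty\in\tilde R$. Together with the dual argument, this shows that $\tilde B$ is idempotent. It satisfies (OR) by B(1).

Conversely, suppose $B$ is not idempotent. By duality we may assume that some $r\in R$ has $\lambda(r)\notin R$. Consider the adjunction $F:P\rightleftarrows Q:G$ of Lemma 7.1 for $b=r$.

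The arrow $\hat0\to\hat1$ lies over $r$, so $F\hat0\simeq\hat1$. Left adjoints preserve initial objects, so $\hat1$ is a zero object of $Q$. The object $e=G\hat1$ is terminal in $P$. The cartesian arrow $e\to\hat1$ lies over $\lambda(r)\notin R$, so $Fe$ is not a zero object.

Call $p\in P$ *inhabited* if there is a map $e\to p$. Then:

- every $Gq$ is inhabited, because there is a map $\hat1\to q$;
- the target of a map out of an inhabited object is inhabited;
- if $p$ is inhabited, then $Fe$ is a retract of $Fp$, so $Fp$ is not zero.

In particular, $\hat0$ is not inhabited.

Let $\tilde P\subseteq P$ be the full subcategory of initial objects and inhabited objects. The adjunction restricts to $\tilde P\rightleftarrows Q$. By Example 2.3 and Lemma 7.1, this is a based configuration with a conservative morphism to $B$. We evaluate (OR) for it at the edge $\hat0\to\hat1$.

A point of $A'_n$ there requires $\hat0\simeq Gq$ for some $q$, which is impossible. A point of $A_n$ is a chain of noninvertible arrows $\hat0=p_0\to\dots\to p_n$ in $\tilde P$ with $Fp_n$ zero. Then $p_n$ is not inhabited, so no $p_k$ is. All the $p_k$ are therefore initial, which forces $n=0$. The fibre of $A_0$ is a point. So (OR) would give $1\simeq\emptyset$. ∎

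## 8. Proof of Theorem D

Assume that $X$ and $Y$ are split. Then $B$ is idempotent by Theorem B(2), and $Z$ is split by Proposition 4.1(c). We write $\|S\|$ for the realisation of a simplicial space $S$. Quotients are homotopy cofibres, with $S/\emptyset=S_+$.

### The three spaces

For $b\in Z_1$, let $\partial I^Z(b)\subseteq I^Z(b)$ consist of the simplices in which $\bot v_0$ or $v_n\top$ is nondegenerate. It is a simplicial subspace because $Z$ is split. Put
$$\mathbb M^Z(b)=\|I^Z(b)\|\,/\,\|\partial I^Z(b)\|,$$
and put $\mathbb M^Z(b)=*$ for $b\notin Z_1$. For a nontrivial interval in a poset, this construction gives the double suspension of the order complex of the open interval.

For $b\in H$, write $P=P(b)$. Let $P^+$ be the full subcategory of objects $(\bot,x,\top)$ with $\bot x$ nondegenerate. Let $P^-$ be the full subcategory of those with $x\top\notin R$. Put $\partial P=P^+\cup P^-$, the union of simplicial subspaces, and define
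$$\mathbb A(b)=\|P\|\,/\,\|\partial P\|.$$
Define $\mathbb A'(b)$ dually, from $Q(b)$.

By splitness, a simplex $(\bot,x_0,\dots,x_n,\top)$ lies in $P^+$ exactly when $x_0$ does. By Lemma 6.1, it lies in $P^-$ exactly when $x_n$ does. So the simplices outside $\partial P$ are those with
$$\bot x_0\text{ degenerate}\quad\text{and}\quad x_n\top\in R. \tag{5}$$

By (Deg), the degeneracy maps of $P/\partial P$ are inclusions of subspaces, and their images intersect in the images of the iterated degeneracies. So each latching object is the union of these images. By (2), (5) and (Deg), its complement in degree $n$ is $A_n(b)$.

The skeletal filtration of $\mathbb A(b)$ therefore has quotients $\Sigma^n(A_n(b)_+)$. The same argument applies to $\mathbb A'$ and $\mathbb M^Z$. In particular, if $\sum_nA_n(b)$ is a finite set, the reduced Euler characteristic of $\mathbb A(b)$ is $\sum_n(-1)^n|A_n(b)|$, the left side of (1).

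### The comparison

For a simplicial subspace $S\subseteq P$, let $S^{\rm cl}$ consist of its simplices in which $x_0,\dots,x_n$ are all closed.

*Step 1: reduction to closed objects.* Every black vertex is regular. Lemma 3.4 for the shape $(\bot,x,\top)$ shows that each object $x$ of $P$ has a contractible space of units $x\to t$. The same lemma for $(\bot,x,c,\top)$ then shows that
$$\mathrm{Map}(t,c)\to\mathrm{Map}(x,c)$$
is an equivalence for every closed $c$. So $x\to t$ is a reflection of $x$ into $P^{\rm cl}$.

If $x\in P^+$, then $t\in P^+$ by splitness. If $x\in P^-$, then $t\in P^-$ by Lemma 3.3(c). So for each of
$$S=P,\quad P^+,\quad P^-,\quad P^+\cap P^-,$$
the inclusion $S^{\rm cl}\to S$ has a left adjoint. It is therefore an equivalence on realisations.

The union $\partial P$ is the pushout of $P^+\leftarrow P^+\cap P^-\to P^-$, and similarly for the closed parts. Hence
$$\|P^{\rm cl}\|/\|(\partial P)^{\rm cl}\|\xrightarrow{\ \simeq\ }\mathbb A(b). \tag{6}$$

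*Step 2: $b\notin Z_1$.* Suppose a simplex of $P^{\rm cl}$ satisfies (5). Then $\bot$ is closed by Lemma 3.3(b), so $\rho(b)\in L$. Also $x_n\top\in R\cap L$, because $x_n$ is closed. So $\lambda(b)\simeq x_n\top\in R$. This gives $b\in Z_1$, a contradiction. Hence $P^{\rm cl}=(\partial P)^{\rm cl}$, and $\mathbb A(b)\simeq*$.

*Step 3: $b\in Z_1$.* By Proposition 4.1(a), the maps $\alpha_{n+2}$ identify $I^Z(b)_n$, naturally in $[n]$, with the fibre over $b$ of
$$\{(\bot,x_0,\dots,x_n,t,\top):\ \bot,x_0,\dots,x_n\text{ are closed},\ t\top\in R\cap L\}.$$
Since $\rho(b)\in L$, the vertex $\bot$ is automatically closed. Since $\lambda(b)\in R$, the condition on $t\top$ reduces to $t\top\in L$. By Lemma 3.1, deleting $t$ gives an equivalence of simplicial spaces $I^Z(b)\simeq P^{\rm cl}$.

By Proposition 4.1(c), the first principal edge of the simplex of $Z$ is degenerate exactly when $\bot x_0$ is. By (3), its last principal edge is degenerate exactly when $x_n\top\in R\cap L$. As $x_n$ is closed, this is equivalent to $x_n\top\in R$. Comparing with (5), we see that $\partial I^Z(b)$ corresponds to $(\partial P)^{\rm cl}$. So (6) gives $\mathbb M^Z(b)\simeq\mathbb A(b)$.

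The comparison maps are the fibres over $b$ of inclusions and restriction maps defined over $H$. Realisation commutes with taking fibres over a fixed space, so the equivalence is natural in $b$. The definition of $\mathbb M^Z$ is self-dual, and the dual argument gives $\mathbb M^Z(b)\simeq\mathbb A'(b)$. ∎

## 9. Examples

**Example 9.1 (completeness is not enough).** Take the free–forgetful adjunction between finite sets and finite pointed sets. Let $b$ be the mixed arrow from $\emptyset$ to the one-point set. No pointed set is empty, so $A'_n(b)=\emptyset$ for all $n$. A chain in $A_n(b)$ must end at $\emptyset$, so $A_0(b)=1$ and $A_n(b)=\emptyset$ for $n>0$. Thus (OR) fails, and the discrepancy is exactly the defect $E_0(b)=1$.

By contrast, Theorem B(1) gives (OR) for every reflective or coreflective localisation of ∞-categories.

**Example 9.2 (both inclusions in the definition of idempotence are needed).** Let $X$ be the nerve of the poset $x_0<x_1$. Let $Y$ be the strict nerve of the groupoid with two uniquely isomorphic objects $y_0,y_1$. Take exactly one mixed arrow $x_iy_j$ for each $i,j$. Then
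$$R=\{x_0y_0,\ x_1y_1\},\qquad L=\{x_1y_0,\ x_1y_1\}$$
are bases. Both categories are finite, $X$ is Möbius, and $\rho(L)\subseteq L$. Yet (OR) at $x_0y_0$ reads $1\simeq\emptyset$.

**Example 9.3 (two torsion pairs).** Let $\mathcal A$ be any small abelian category, with torsion pairs $(\mathcal T,\mathcal F)$ and $(\mathcal T',\mathcal F')$ and torsion radicals $t,t'$. The Waldhausen construction $S_\bullet\mathcal A$ is a decomposition space whose simplices are flags and whose edges are their subquotients [DK, GKT1].

Let $M\subseteq S_\bullet\mathcal A\times\Delta^1$ consist of the simplices whose black edges lie in $\mathcal T$ and whose white edges lie in $\mathcal F'$. Both classes are closed under extensions, so membership can be tested on principal edges. Hence $M$ inherits (Glue). It is split, and $H$ is the groupoid of objects of $\mathcal A$. Uniqueness of torsion sequences says that $L=\mathcal F$ and $R=\mathcal T'$ are bases.

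For an object $N$:

- $A_n(N)$ is the set of flags $0=N_0\subsetneq\dots\subsetneq N_n\subseteq N$ with all $N_k/N_{k-1}\in\mathcal T$ and $N/N_n\in\mathcal T'$;
- $A'_n(N)$ is the set of flags $N_0\subsetneq\dots\subsetneq N_n=N$ with $N_0\in\mathcal F$ and all $N_k/N_{k-1}\in\mathcal F'$.

Theorem B gives an $\mathrm{Aut}(N)$-equivariant bijection (OR) between these sets of flags. Theorem D gives a homotopy equivalence between the two complexes built from them. Both complexes are contractible unless $t'N\in\mathcal F$ and $N/tN\in\mathcal T'$.

When a suitable Hall algebra exists, the resulting numerical identity is
$$1_{\mathcal T}^{-1}*1_{\mathcal T'}=1_{\mathcal F}*1_{\mathcal F'}^{-1}.$$
It also follows from the familiar identity $1_{\mathcal T}*1_{\mathcal F}=1_{\mathcal A}$ (see [Br]). The objective and homotopical statements hold for every $\mathcal A$. In general $X$ and $Y$ are here not Segal, not locally finite and not of locally finite length, so Carlier's theorem does not apply.
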